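\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{a4wide}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fa}{\mathfrak{a}}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}

\title{Flat degenerations of the Hecke algebras\\ of the braid group on 3 strands}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent
{\bf Abstract.} The quotient of the group algebra of the braid group on 3 strands by a generic polynomial relation is known to be free once the leading and constant coefficients are inverted. We remove this hypothesis and determine, in every degree, the exact set of parameters at which the quotient is flat. It is flat for all primitive relations of degree at most 4 and for all monic relations of degree at most 6, and both bounds are optimal. We also prove that the Hecke algebra of every finite complex reflection group is flat over the polynomial ring of its parameters, with no parameter inverted.

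\section{Introduction}

In 1957 H. S. M. Coxeter proved that the quotient $W_k$ of the braid group $B_3=\langle s_1,s_2\mid s_1s_2s_1=s_2s_1s_2\rangle$ by the relation $s_1^k=1$ is finite exactly when $k\le5$ (see \cite{Co}). For $k=2,3,4,5$ one obtains the reflection groups $\mathfrak S_3$, $G_4$, $G_8$ and $G_{16}$. Let $H_k$ be the quotient of the group algebra of $B_3$ by a generic monic relation of degree $k$, over the ring $R_k=\ZZ[a_0^{\pm1},a_1,\dots,a_{k-1}]$. The main theorem of E. Chavli's paper \cite{Ch} says that $H_k$ is free of rank $|W_k|$ for $k\le5$.

This is a case of the freeness conjecture of Brou\'e, Malle and Rouquier \cite{BMR}, which has since been proved for all finite complex reflection groups. The last cases are due to S. Tsuchioka \cite{Ts}, and \cite[\S2.2]{CCPP} gives the history. Chavli, Chlouveraki, Pfeiffer and Psaromiligkos \cite{CCPP} recently completed the proof that all these algebras are symmetric. For $k\ge6$ the algebra $H_k$ is free of infinite rank, by the work of P. Etingof and E. Rains \cite{ER1,ER2}.

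In all these results the two extreme coefficients of the relation are invertible. For $k=2$ this is unnecessary, as the theory of 0-Hecke algebras shows. For $k=3$, however, I. Marin proved that the algebra defined by the positive braid monoid over $\ZZ[a_0,a_1,a_2]$ has torsion and is not a finitely generated module (see \cite[\S3]{Ma2}). What remains of the freeness theorem if we keep the braid group, but invert no coefficient?

More precisely, for a commutative ring $A$ and $f\in A[X]$ we set
$$H(f)=AB_3/(f(s_1)).$$
We denote by $\cH_k$ the algebra $H(f_k)$, where $f_k=a_0+a_1X+\dots+a_kX^k$ is the generic polynomial over $S_k=\ZZ[a_0,\dots,a_k]$. The \emph{width} of a nonzero polynomial over a field is the difference between its highest and lowest exponents. The fibre of $\cH_k$ at a prime where $f_k$ has width $d$ is a specialization of $H_d$. It has dimension $0,1,6,24,96,600$ for $d=0,\dots,5$, and infinite dimension otherwise. Thus $\cH_k$ puts all the $H_d$ with $d\le k$ into one family, and it cannot be free.

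The property to ask for is flatness. Over $R_k$ with $k\le 5$, where $H_k$ is finitely generated, flatness is equivalent to the freeness theorem (see \cite[\S2.2]{Ma2}). Our main theorem extends it as far as it can be extended.

\begin{thm}\label{main}
Let $k\ge2$ and let $\fp$ be a prime ideal of $S_k$.
\begin{itemize}
\item[(i)] For $k\le4$, $\cH_k$ is flat at $\fp$ if and only if some $a_j$ lies outside $\fp$.
\item[(ii)] For $k=5,6$, $\cH_k$ is flat at $\fp$ if and only if one of $a_0,a_1,a_{k-1},a_k$ lies outside $\fp$.
\item[(iii)] For $k\ge7$, $\cH_k$ is flat at $\fp$ if and only if $a_i,a_j\notin\fp$ for some $i,j$ with $j-i\ge6$.
\end{itemize}
\end{thm}

A polynomial is \emph{primitive} if its coefficients generate the unit ideal.

\begin{cor}\label{maincor}
Let $f\in A[X]$ be primitive. Then $H(f)$ is flat over $A$ if $\deg f\le4$, or if $f$ is monic and $\deg f\le6$, or if $A$ is a Dedekind domain. The bounds 4 and 6 are optimal. For the generic monic polynomial of degree 7, $H(f)$ has nonzero torsion over $\ZZ[a_0,\dots,a_6]$.
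\end{cor}

Now let $W$ be any finite complex reflection group and $B$ its braid group. For each orbit $c$ of reflecting hyperplanes, let $\sigma_c\in B$ be a braided reflection and $k_c$ the order of the pointwise stabilizer of a hyperplane in $c$.

\begin{thm}\label{general}
Let $A$ be a commutative ring.
\begin{itemize}
\item[(i)] If each $f_c\in A[X]$ is monic of degree at most $k_c$, then $AB/(f_c(\sigma_c))_c$ is flat over $A$.
\item[(ii)] Suppose that there is only one orbit $c$ and that $W\ne G_{16}$. Then $AB/(f(\sigma_c))$ is flat over $A$ for every primitive $f$ of degree at most $k_c$.
\end{itemize}
\end{thm}

By theorem \ref{main}(ii), the group $G_{16}$ is a true exception.

We use the freeness and symmetry theorems quoted above, and do not reprove them. The difficulty is that $\cH_k$ is not a finitely generated module, so that it may contain infinitely divisible torsion, which no formal deformation argument can see. In section \ref{monic} we exclude such torsion with a central braid, adapting a determinant argument of Etingof and Rains \cite{ER3}. In section \ref{flat} we exclude it by lifting the identities among the defining relations. In section \ref{nonflat} we show that the remaining cases are not flat, and section \ref{oneorbit} proves theorem \ref{general}(ii).

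\section{Preliminaries}

From now on base rings are commutative and Noetherian. The statements for arbitrary rings follow from the generic cases by base change. We write $\kappa(\fp)$ for the residue field at $\fp$. We begin with three standard flatness criteria.

\begin{lem}\label{crit}
\begin{itemize}
\item[(i)] Let $F_\bullet$ be a complex of flat $A$-modules in degrees $\ge0$. If $F_\bullet\otimes\kappa(\fp)$ is exact in positive degrees for all $\fp$, then so is $F_\bullet\otimes L$ for every module $L$. In particular, $M$ is flat if $\Tor_i^A(M,\kappa(\fp))=0$ for all $i>0$ and all $\fp$.
\item[(ii)] Let $a\in A$ be a nonzerodivisor on $A$ and on $M$. If $M/aM$ is flat over $A/aA$ and $M[a^{-1}]$ is flat, then $M$ is flat.
\item[(iii)] Let $(A,\fm)$ be local, $C$ a commutative $A$-algebra with $C=\fm C$, and $M$ a $C$-module. If $M$ is $A$-flat (respectively zero) at all non-maximal primes of $A$, then $M$ is $A$-flat (respectively zero).
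\end{itemize}
\end{lem}
\begin{proof}
(i) The conclusion is stable under extensions and direct limits in $L$, so it suffices to treat $L=A/\fp$. By Noetherian induction it holds for $\kappa(\fp)/L$, whose support consists of primes strictly containing $\fp$. The long exact sequence gives it for $L$.

(ii) If $a\in\fp$, then $\Tor_i^A(M,\kappa(\fp))=\Tor_i^{A/aA}(M/aM,\kappa(\fp))$. If $a\notin\fp$, we may replace $M$ by $M[a^{-1}]$. Now use (i).

(iii) Every prime of $C$ lies over a non-maximal prime of $A$. Hence the $C$-module $\Tor_1^A(M,L)$ (respectively $M$) vanishes at every prime of $C$.
\end{proof}

Let $f=\sum a_jX^j$ be primitive and set $D=A[X^{\pm1}]/(f)$. By McCoy's theorem $f$ is a nonzerodivisor on $L[X^{\pm1}]$ for every $A$-module $L$, so $D$ is flat over $A$. For elements $x,y$ of an algebra and $n$ in a bimodule we set
$$\beta_{x,y}(n)=\sum_ja_j\sum_{i=0}^{j-1}x^iny^{j-1-i},\qquad\text{so that}\qquad \beta_{x,y}(xn-ny)=f(x)n-nf(y).$$

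\begin{lem}\label{per}
Let $N$ be a flat $D\otimes_AD$-module, on which the two copies of $X$ act by $n\mapsto xn$ and $n\mapsto ny$. The kernel of each of the maps $\beta_{x,y}$ and $n\mapsto xn-ny$ is the image of the other.
\end{lem}
\begin{proof}
By flatness it suffices to treat $N=D\otimes_AD=D[Y^{\pm1}]/(f(Y))$. In $D[Y^{\pm1}]$ the nonzerodivisor $f(Y)=f(Y)-f(X)$ is the product of $Y-X$ and $(f(Y)-f(X))/(Y-X)$. Modulo this product, each factor generates the annihilator of the other.
\end{proof}

We write $s=s_1$, $t=s_2$, $\Delta=sts$, $z=\Delta^2$ and $H=H(f)$. The element $z$ is central. The algebra $H$ has an anti-automorphism $*$ fixing $s$ and $t$, and an anti-automorphism $\dagger$ exchanging them. They identify the four $D$-module structures of $H$ given by left or right multiplication by $s$ or $t$.

We call $f$ \emph{regular of width $d$} if, up to a unit of $A[X^{\pm1}]$, it is monic of degree $d$ with invertible constant term. Over a field every nonzero polynomial is regular. We need two known results about regular polynomials.

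\begin{itemize}
\item[(A)] Let $d\le5$. Then $H$ is a free $D$-module of finite rank and a symmetric $A$-algebra. This is classical for $d\le2$. For $d=3,4,5$, a set of $|W_d|/d$ generators over $D$ is given in \cite{Ma1} and \cite{Ch}, and it is a basis because $H$ is $A$-free of rank $|W_d|$. The symmetrizing traces are constructed in \cite{BCCK} and \cite{CCPP}.

\item[(B)] Let $d\ge6$. Set $y_{12}=s$, $y_{23}=ts$, $y_{31}=\Delta^{-1}$, $y_{ji}=y_{ij}^{-1}$ and $y_{ii}=1$. As an $A[z^{\pm1}]$-algebra, $H$ has the presentation
$$f(y_{12})=0,\qquad y_{23}^3=z,\qquad y_{31}^2=z^{-1},\qquad y_{12}y_{23}y_{31}=1.$$
It is therefore a specialization of the Etingof--Rains algebra of the infinite Coxeter group $\Gamma=\langle r_1,r_2,r_3\rangle$ with $(m_{12},m_{23},m_{31})=(d,3,2)$. To a word $r_{i_1}\cdots r_{i_{2m}}$ attach the product $y_{i_1i_2}\cdots y_{i_{2m-1}i_{2m}}$. For any choice of reduced words for the even elements $w\in\Gamma$, the attached products $T_w$ form an $A[z^{\pm1}]$-basis of $H$. Modulo the span of the $T_x$ with $\ell(x)<2m$, a word of length $2m$ gives a unit multiple of $T_w$ if it is a reduced word for $w$, and gives 0 if it is not reduced. See \cite[\S\S2--3]{ER1}, and \cite[\S\S1--2]{ER2} for the version over $\ZZ$.
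\end{itemize}

\begin{lem}\label{overD}
If $f$ is regular, then $H$ is free over $D$. If $f$ is primitive and $H$ is flat over $A$, then $H$ is flat over $D$.
\end{lem}
\begin{proof}
For the first claim we may assume $d\ge6$. Choose the reduced words in the form $w'w''$, with $w'\in\langle r_1,r_2\rangle$ and $w''$ of minimal length in its coset. If $w''\ne1$, it begins with $r_3$. Since $y_{23}=s^{-1}y_{13}$, the $d$ basis elements belonging to a given $w''$ are $d$ consecutive powers of $s$ times one element. Hence $H$ is free over $D[z^{\pm1}]$.

For the second claim, let $\fq$ be a prime of $D$ lying over $\fp$. As $H$ and $D$ are $A$-flat, we have $\Tor_i^D(H,\kappa(\fq))=\Tor_i^{D\otimes\kappa(\fp)}(H\otimes\kappa(\fp),\kappa(\fq))$. This vanishes for $i>0$ by the first claim, and lemma \ref{crit}(i) applies.
\end{proof}

Let $\cF$ be the group algebra over $A$ of the free group on $s,t$, and let $N$ be an $H$-bimodule. We set $N^x=\{n\in N: xn=nx\}$. For $n\in N$, let $\delta_n:\cF\to N$ be the $A$-linear derivation with $\delta_n(s)=0$ and $\delta_n(t)=tn-nt$. It kills $f(s)$ and $f(t)$, and it sends $sts-tst$ to
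$$\Theta(n)=n\Delta-s\,n\,ts-t\,n\,st+st\,n\,s+ts\,n\,t-\Delta n.$$
Thus $\delta_n$ factors through $H$ if and only if $\Theta(n)=0$. This holds when $n\in N^t$, since then $\delta_n=0$, and when $n\in N^s$, since then $\delta_n$ is inner.

\begin{prop}\label{rigid}
Let $f$ be regular of width $d$, let $M$ be a right $H$-module and let $N=H\otimes_AM$. Then $\ker\Theta=N^s+N^t$. If $d\ge6$, then $N^s\cap N^t=0$.
\end{prop}
\begin{proof}
For the first claim it suffices to show that every derivation $\delta:H\to N$ is inner. Indeed, if $\delta_n(x)=xm-mx$ for all $x$, then $m\in N^s$ and $n-m\in N^t$.

Let $d\le5$. By (A) we have $N\cong\Hom_A(H,M)$, with $(x\varphi y)(h)=\varphi(hx)y$. Put $\varphi(h)=\delta(h)(1)$. Evaluating $\delta(hx)=h\delta(x)+\delta(h)x$ at 1 gives $\delta(x)=x\varphi-\varphi x$.

Let $d\ge6$. By (B) the bimodule endomorphism $\alpha:n\mapsto zn-nz$ of $N$ is injective, which proves the second claim. Its cokernel is $\bar N=H\otimes_{A[z^{\pm1}]}M=\bigoplus_wT_w\otimes M$.

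No nonzero element $n=\sum T_w\otimes m_w$ of $\bar N$ commutes with $H$. To see this, take $w$ of maximal length with $m_w\ne0$. As $\Gamma$ is infinite, there are $i,j$ with $\ell(r_ir_jw)=\ell(w)+2$. The component of $y_{ij}n$ at $r_ir_jw$ is a unit multiple of $m_w$, while that of $ny_{ij}$ is zero.

Now $\delta(zx)=\delta(xz)$ gives $\alpha(\delta(x))=x\delta(z)-\delta(z)x$. So the image of $\delta(z)$ in $\bar N$ commutes with $H$, and therefore $\delta(z)=\alpha(m)$ for some $m$. Since $\alpha$ is injective, $\delta(x)=xm-mx$.
\end{proof}

\section{The monic Hecke algebras}\label{monic}

In this section $W$ is any finite complex reflection group. We set
$$U=\ZZ[u_{c,j}: 1\le j\le k_c],\qquad f_c=\prod_j(X-u_{c,j}),\qquad \cH=UB/(f_c(\sigma_c))_c.$$
By the freeness theorem, $\cH$ becomes free of rank $|W|$ when all the $u_{c,j}$ are inverted. The full twist $\pi\in B$ is central, and its image in the abelianization of $B$ is $\prod_c\sigma_c^{k_c|c|}$ (see \cite[\S2]{BMR}).

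Let $\fp$ be a prime of $U$, and let $A=U_\fp$, with maximal ideal $\fm$ and field of fractions $F$. We write $f_c=g_ch_c$, where $h_c$ collects the factors with $u_{c,j}\in\fp$. We set $\cH'=AB/(g_c(\sigma_c))_c$.

\begin{prop}\label{split}
The algebra $\cH_\fp$ is flat over $A$. The surjection $\cH_\fp\to\cH'$ is the first projection of a decomposition $\cH_\fp=\cH'\times\cH''$, where $\cH''$ is an algebra over a commutative $A$-algebra $C$ with $C=\fm C$.
\end{prop}
\begin{proof}
If no $u_{c,j}$ lies in $\fp$, this is the freeness theorem. Otherwise we use induction on the height of $\fp$, so that $\cH_\fp$ is flat at all non-maximal primes of $A$.

The polynomials $g_c$ and $h_c$ are comaximal. Let $e_c\in\cH_\fp$ be the image, under $X\mapsto\sigma_c$, of the identity of the factor $A[X^{\pm1}]/(h_c)$ of $A[X^{\pm1}]/(f_c)$. The idempotents $e_c$ generate the kernel $I$ of $\cH_\fp\to\cH'$. Since $h_c$ is a power of $X$ modulo $\fm$, lemma \ref{crit}(iii) shows that $\cH_\fp e_c$ is flat. It therefore embeds in the finite-dimensional $FB$-module $L=\cH_\fp e_c\otimes F$.

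Let $\chi_c\in F[Y]$ be the characteristic polynomial of $\pi$ on $L$. Let $\mu\in\bar F$ be one of its roots, and $L_\mu$ the generalized eigenspace. This is a quotient module of $L\otimes\bar F$, so $e_cL_\mu\ne0$. Hence $\sigma_c$ has an eigenvalue $u_{c,j}\in\fm$ on $L_\mu$. Taking determinants on $L_\mu$, we get
$$\mu^{\dim L_\mu}=\prod_{c'}\det(\sigma_{c'})^{k_{c'}|c'|}\in\fm,$$
as each determinant is a monomial in the variables of $U$. Since $A$ is integrally closed, $\chi_c$ lies in $A[Y]$, and it is a power of $Y$ modulo $\fm$. The same is true of $\chi=\prod_c\chi_c$, and $\chi(\pi)I=0$.

The algebra $\cH'$ is a quotient of the Hecke algebra obtained by replacing each $u_{c,j}\in\fp$ by 1. Hence it is a finitely generated $A$-module. An integral equation for $\pi^{-1}$ gives $\psi\in A[Y]$ with $\psi(0)=1$ and $\psi(\pi)\in I$. The polynomials $\chi$ and $\psi$ are comaximal, because $\chi$ is monic and they are coprime modulo $\fm$. Write $1=\psi_1\psi+\chi_1\chi$. The central element $(\psi_1\psi)(\pi)$ lies in $I$ and acts as the identity on $I$. This gives the decomposition, with $\cH''=I$ and $C=A[Y^{\pm1}]/(\chi)$. By lemma \ref{crit}(iii), $\cH''$ is flat.

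Finally, let $U'\subset U$ be the polynomial ring in the variables outside $\fp$, and let $\fq=\fp\cap U'$. Then $\cH'=\cH_0'\otimes A$, where $\cH_0'=U'_\fq B/(g_c(\sigma_c))_c$. The prime $\fq U$ is strictly contained in $\fp$, so the direct factor $\cH'$ of $\cH_\fp$ is flat at $\fq U$. Since $U'_\fq\to U_{\fq U}$ is faithfully flat, $\cH_0'$ is flat, and hence so is $\cH'$.
\end{proof}

\begin{proof}[Proof of theorem \ref{general}(i)]
Multiplying $f_c$ by a power of $X$, we may assume that $\deg f_c=k_c$. It then suffices to treat the generic monic polynomials. The ring $U$ is faithfully flat over their ring of coefficients, and $\cH$ is flat over $U$ by proposition \ref{split}.
\end{proof}

\section{The flat Hecke algebras on 3 strands}\label{flat}

We return to $H=H(f)$. In this section $N=H\otimes_AH$, with $x(h\otimes h')y=xh\otimes h'y$. We call $f$ \emph{good} if it is primitive, $H$ is flat over $A$, and $\ker\Theta=N^s+N^t$. This property is unchanged when $f$ is multiplied by $X$. Regular polynomials are good, by proposition \ref{rigid}.

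Let $J=\ker(\cF\to H)$. Let $P$ be the free $\cF$-bimodule on $\xi_s,\xi_t,\eta$, and let $\partial:P\to J$ be the surjection sending these generators to $f(s)$, $f(t)$ and $sts-tst$. We denote by $\Sigma\subset P$ the sub-bimodule generated by the elements
\begin{gather}
(\partial p)p'-p(\partial p')\qquad(p,p'\in P),\label{z1}\\
s\xi_s-\xi_ss,\qquad t\xi_t-\xi_tt,\label{z2}\\
\beta_{s,t}(\eta)-\xi_s\,ts+ts\,\xi_t,\qquad \beta_{t,s}(\eta)+\xi_t\,st-st\,\xi_s.\label{z3}
\end{gather}
Since $sts-tst=s(ts)-(ts)t=(st)s-t(st)$, we have $\Sigma\subset\ker\partial$. The reduction to $J/J^2$ in the next proof is familiar from E. Golod's work on the Shafarevich complex.

\begin{lem}\label{syz}
If $f$ is good, then $\ker\partial=\Sigma$.
\end{lem}
\begin{proof}
Let $M=P/\Sigma$ and $\Pi=\ker(M\to J)$. By (\ref{z1}) we have $J\Pi=0$ and $JM=MJ$. An $A$-flat module over the group algebra of a free group has flat dimension at most 1. Hence $\Tor_1^\cF(H,J)=\Tor_2^\cF(H,H)=0$, and $\Pi$ is the kernel of $M/JM\to J/J^2$.

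Let $E=H\gamma H$ be the free $H$-bimodule on one generator $\gamma$. Then $M/JM$ is the quotient of $E^3$ by (\ref{z2}) and (\ref{z3}). We identify $E$ with $N$ by $x\gamma y\mapsto x^*\otimes y^\dagger$. The bimodule endomorphism $\gamma\mapsto a\gamma b$ of $E$ then becomes $n\mapsto a^*nb^\dagger$. In particular, $\gamma\mapsto\Theta(\gamma)$ becomes $\Theta$, and $\gamma\mapsto\beta_{x,y}(\gamma)$ becomes $\beta_{x,y^\dagger}$ for $x,y\in\{s,t\}$.

Let $(n_s,n_t,n)\in E^3$ have image zero in $J/J^2$. Every derivation $\cF\to E$ induces a bimodule map $J/J^2\to E$. Using $\delta_\gamma$ we get $\Theta(n)=0$. By lemmas \ref{overD} and \ref{per},
$$n\in N^s+N^t=\beta_{s,s}(N)+\beta_{t,t}(N).$$
In terms of $E$, this says that $n$ lies in the sub-bimodule generated by $\beta_{s,t}(\gamma)$ and $\beta_{t,s}(\gamma)$. Modulo (\ref{z3}), we may therefore assume that $n=0$.

The derivation $s\mapsto\gamma$, $t\mapsto0$ now gives $\beta_{s,t}(n_s)=0$ in $N$. By lemma \ref{per}, $n_s=sn'-n't$ for some $n'\in N$. In terms of $E$, the element $n_s$ lies in the sub-bimodule generated by $s\gamma-\gamma s$. The same argument applies to $n_t$. Hence our element is zero modulo (\ref{z2}), and $\Pi=0$.
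\end{proof}

We now apply the classical principle that a family is flat when its identities lift.

\begin{prop}\label{lift}
Let $a\in A$ be a nonzerodivisor. If $f$ is good over $A/aA$ and $H[a^{-1}]$ is flat, then $H$ is flat over $A$.
\end{prop}
\begin{proof}
By lemma \ref{crit}(ii) it suffices to show that $a$ is a nonzerodivisor on $H$. Let $h\in\cF$ and $p\in P$ satisfy $ah=\partial p$. The elements (\ref{z1})--(\ref{z3}) over $A/aA$ all lift to $\Sigma$. Lemma \ref{syz} over $A/aA$ therefore gives $p=p'+ap''$ with $p'\in\Sigma$. Then $ah=a\,\partial p''$, so $h=\partial p''\in J$.
\end{proof}

\begin{lem}\label{quintic}
The generic monic polynomial of degree 5 is good over $\ZZ[a_0,\dots,a_4]$.
\end{lem}
\begin{proof}
By faithful flatness we may work over the ring $U$ of section \ref{monic}, with $W=G_{16}$. There $H$ is flat. We prove that $Q=\ker\Theta/(N^s+N^t)$ vanishes at $\fp$, by induction on the height of $\fp$. The decomposition of proposition \ref{split} splits $N_\fp$, and hence $Q_\fp$, into four summands. The summand of $Q_\fp$ coming from $\cH'\otimes\cH'$ is zero, because $\cH'$ is defined by a regular polynomial. The other three are $C$-modules, so they vanish by induction and lemma \ref{crit}(iii).
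\end{proof}

\begin{lem}\label{wide}
If $0\le i<j\le k$ and $j-i\ge6$, then $f_k$ is good over $S_k[(a_ia_j)^{-1}]$.
\end{lem}
\begin{proof}
We use induction on $k-j+i$. If this number is zero, $f_k$ is regular. If $j<k$, we apply proposition \ref{lift} with $a=a_k$, using the cases $(k-1,i,j)$ and $(k,i,k)$. If $i>0$, we apply it with $a=a_0$, using the cases $(k-1,i-1,j-1)$ and $(k,0,j)$. In either case $H$ is flat, and so it is flat over $D$ by lemma \ref{overD}.

By lemma \ref{per}, $\beta_{s,s}$ induces an isomorphism from $N/\{sn-ns:n\in N\}\cong H\otimes_DH$ onto $N^s$, and likewise in each fibre. Hence $N^s$ is flat and its formation commutes with passage to the fibres. The same holds for $N^t$. The complex of flat modules
$$0\longrightarrow N^s\oplus N^t\longrightarrow N\stackrel{\Theta}{\longrightarrow}N$$
is exact in every fibre by proposition \ref{rigid}, since every fibre has width at least 6. It is therefore exact, by lemma \ref{crit}(i).
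\end{proof}

\begin{thm}\label{suff}
The conditions of theorem \ref{main} are sufficient.
\end{thm}
\begin{proof}
For $k\ge7$ this is lemma \ref{wide}.

Let $k=6$. If $a_6$ is invertible, we may normalize $a_6=1$ and work over $\ZZ[a_0,\dots,a_5]$. Modulo $a_0$ our polynomial is $X$ times the generic monic quintic, and $H[a_0^{-1}]$ is free. So $H$ is flat by lemma \ref{quintic} and proposition \ref{lift}. If $a_5$ is invertible, we normalize $a_5=1$. Modulo $a_6$ we again have the generic monic quintic, and $H[a_6^{-1}]$ is flat by the previous case. So $H$ is flat. The anti-automorphism $b\mapsto b^{-1}$ of $B_3$ reverses the order of the coefficients, and gives the cases where $a_0$ or $a_1$ is invertible.

For $k\le5$, we apply this to $f_k$ or to $X^{6-k}f_k$. We obtain flatness whenever one of $a_0,a_1,a_{k-1},a_k$ lies outside $\fp$. There remains the case where $k=4$ and $a_2$ is the only coefficient outside $\fp$. Here $D_\fp=\fp D_\fp$, and we conclude by lemma \ref{crit}(iii) and induction on the height of $\fp$.
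\end{proof}

\section{The Hecke algebras that are not flat}\label{nonflat}

Let $K$ be a field and let $A=K[[p,q]]$, with maximal ideal $\fm$ and field of fractions $F$. Let $f=(X-1)\phi\in A[X]$, where $\phi(1)$ is invertible. We have a character $\epsilon:H\to A$ with $\epsilon(s)=\epsilon(t)=1$. The element $e_s=\phi(s)/\phi(1)$ is an idempotent, and
$$\epsilon(e_s)=1,\qquad e_sH=\{h: sh=h\},\qquad H=e_sH\oplus(1-s)H.$$
The same holds for $e_t=\phi(t)/\phi(1)$. We call $h$ \emph{invariant} if $sh=th=h$, and we set
$$\sigma=(1-s)(1-t+ts)=(1-t)(1-s+st).$$

\begin{lem}\label{sigma}
If $H$ is flat over $A$, then so is $\sigma H$.
\end{lem}
\begin{proof}
We first show that $\sigma H=(1-s)H\cap(1-t)H$. One inclusion is clear. Make $H/\sigma H$ a bimodule, with left action through $\epsilon$, and let $n$ be the class of 1. Then $\Theta(n)=-n\sigma=0$, so $\delta_n$ is defined on $H$. If $x=(1-s)h=(1-t)h'$, the first expression gives $\delta_n(x)=0$ and the second gives $\delta_n(x)=-nx$. Hence $x\in\sigma H$.

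Thus $\sigma H$ is isomorphic to the kernel of the surjection $(1-s)H\oplus(1-t)H\to\ker\epsilon$. The three modules here are direct summands of the $A$-module $H$. The kernel of a surjection of flat modules is flat.
\end{proof}

\begin{prop}\label{obstruction}
The algebra $H$ is not flat over $A$ if the following two conditions hold.
\begin{itemize}
\item[(a)] For every Artinian local $A$-algebra $A'$ in which $p$ or $q$ is invertible, $\epsilon$ vanishes on the invariant elements of $H\otimes A'$.
\item[(b)] The algebra $H\otimes K$ has an invariant element $\iota$ with $\epsilon(\iota)=1$.
\end{itemize}
\end{prop}
\begin{proof}
Let $Z=\{x\in H:\sigma x=0\}$. This is the kernel of $\Theta$ on the bimodule $H$ with right action through $\epsilon$. In particular $e_sH+e_tH\subset Z$. By proposition \ref{rigid} over $F$, every $x\in Z$ satisfies
$$cx=e_sh+e_th'$$
for some $h,h'\in H$ and some nonzero $c\in A$. We put $\lambda(x)=\epsilon(h)/c$. An element lying in the images of both $e_s$ and $e_t$ is invariant. So (a), with $A'=F$, shows that $\lambda:Z\to F$ is well defined and $A$-linear.

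Let $\fq$ be a prime of height one containing $c$, and let $A'=A_\fq/cA_\fq$. One of $p,q$ is invertible in $A'$. In $H\otimes A'$ the element $e_sh=-e_th'$ is invariant, so (a) gives $\epsilon(h)\in cA_\fq$. Since $A$ is the intersection of its localizations at the primes of height one, $\lambda(Z)\subset A$.

Lift $\iota$ to $h\in H$, and let $x=e_sh-e_th$. Then $x\in Z\cap\fm H$, and $\lambda(x)=\epsilon(h)$ is a unit. If $H$ were flat, then $H/Z\cong\sigma H$ would be flat by lemma \ref{sigma}. This would give $Z\cap\fm H=\fm Z$, and so $\lambda(x)\in\fm$, a contradiction.
\end{proof}

\begin{thm}\label{nec}
The conditions of theorem \ref{main} are necessary.
\end{thm}
\begin{proof}
Flatness at a prime implies flatness at every smaller prime. It therefore suffices to treat the primes $\fp$ that are minimal among those violating the conditions.

\smallskip\noindent
\underline{$k\le4$}: Here $\fp=(a_0,\dots,a_k)$. The ideal $I=(f_k(s))$ of $(S_k)_\fp B_3$ consists of elements with coefficients in $\fp$. Flatness would give $I=\fp I$. The coefficients of $f_k$ would then lie in $\fp^2(S_k)_\fp$, which is false.

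\smallskip
In the other cases $\fp$ is generated by some of the $a_j$, and $f_k\equiv X^ig\pmod\fp$, where $g$ is a generic polynomial. For $k=5,6$ we have $i=2$ and $\deg g=k-4$. For $k\ge7$ we have $0\le i\le k-5$ and $\deg g=5$. Let $K$ be an algebraic closure of $\kappa(\fp)$. A polynomial $f\in K[[p,q]][X]$ of degree at most $k$ that reduces to $X^ig$ defines a homomorphism $(S_k)_\fp\to K[[p,q]]$. So it suffices to find one for which $H(f)$ is not flat.

Rescaling $s$ and $t$ by a root of $g$, we may assume that 1 is a simple root of $g$. The $K$-algebra $H(g)$ is semisimple (see \cite[corollary 1.2]{Ch}; this is trivial if $\deg g=1$). Hence (b) holds, with $\iota$ the central idempotent of $\epsilon$. For both choices of $f$ below, $\phi(1)$ is invertible because it reduces to $g'(1)$. It remains to check (a).

\smallskip\noindent
\underline{$k=5,6$}: We take
$$f=g\cdot(X-p)(1+pX)(X-q)(1+qX).$$
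By symmetry we may assume that $q$ is invertible in $A'$. The matrices
$$s\mapsto\begin{pmatrix}-q^{-1}&-q^{-1}&0\\0&q&0\\0&0&1\end{pmatrix},\qquad
t\mapsto\begin{pmatrix}q&0&1-q\\-q&-q^{-1}&-1\\0&0&1\end{pmatrix}$$
satisfy the braid relation, and their characteristic polynomial divides $f$. So they define a representation of $H\otimes A'$. Let $v$ be the third basis vector. As $1\pm q$ are invertible, the vectors fixed by $s$ are the multiples of $v$. No nonzero multiple of $v$ is fixed by $t$. If $h$ is invariant, we therefore have $hv=0$. The third coordinate of $hv$ is $\epsilon(h)$, which proves (a).

\smallskip\noindent
\underline{$k\ge7$}: We set $p_1=p$ and $p_2=\dots=p_{k-5}=q$, and we take
$$f=g\cdot\prod_{m=1}^i(X-p_m)\prod_{m=i+1}^{k-5}(1+p_mX).$$
In $A'$ each $p_m$ is nilpotent or invertible, and at least one is invertible. The factors with $p_m$ nilpotent are units of $A'[X^{\pm1}]$. So $f$ is regular of width at least 6 over $A'$. By (B), $z-1$ is a nonzerodivisor in $H\otimes A'$, and 0 is the only invariant element.
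\end{proof}

Theorems \ref{suff} and \ref{nec} together prove theorem \ref{main}.

\begin{proof}[Proof of corollary \ref{maincor}]
The statements about degrees 4 and 6 follow from theorem \ref{main}. For a Dedekind domain we may localize and assume that $A$ is a discrete valuation ring. Then $f$ is regular over the residue field, and proposition \ref{lift} applies with $a$ a uniformizer.

Finally, let $f$ be the generic monic polynomial of degree 7, and let $A$ be the localization of $\ZZ[a_0,\dots,a_6]$ at $(a_0,a_1)$. By theorem \ref{main}(iii), $H(f)$ is not flat over $A$. It becomes flat over the Dedekind domains $A/a_0A$ and $A[a_0^{-1}]$. By lemma \ref{crit}(ii), $a_0$ is a zero divisor on $H(f)$.
\end{proof}

\section{The groups with one orbit of reflecting hyperplanes}\label{oneorbit}

Suppose that $W$ has one orbit $c$, and write $k=k_c$. By the Shephard--Todd classification, either $k=2$, or $W$ is cyclic, or $W$ is one of $G_4$, $G_8$, $G_{16}$, $G_{20}$, $G_{25}$, $G_{32}$. For the last three groups $k=3$, and $B$ is the Artin group of type $I_2(5)$, $A_3$ and $A_4$ respectively (see the tables in \cite{BMR}).

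\begin{lem}\label{hopf}
Let $B=\langle s_1,\dots,s_r\rangle$ be one of these three Artin groups. Let $H=AB/(f(s_1))$, where $f(1)=0$ and $f'(1)$ is invertible. Let $I$ be the kernel of the character $\epsilon:s_i\mapsto1$. Then the multiplication $I\otimes_HI\to I$ is bijective.
\end{lem}
\begin{proof}
We argue as for Hopf's formula. Write $H=\cF/J$, where $\cF$ is now the group algebra of the free group on the $s_i$. Its augmentation ideal $\fa$ is a free $\cF$-module, so $I\otimes_HI=\fa^2/(\fa J+J\fa)$. Hence our map has the same kernel and cokernel as
$$J/(\fa J+J\fa)\longrightarrow\fa/\fa^2=A^r.$$
The source is spanned by $f(s_1)$, the $r-1$ braid relators of odd length, and the commutators $s_is_j-s_js_i$ with $|i-j|>1$. Each commutator is zero there, because
$$f'(1)(s_is_j-s_js_i)\equiv\beta_{s_i,s_i}(s_is_j-s_js_i)=f(s_i)s_j-s_jf(s_i)\equiv0\pmod{\fa J+J\fa}.$$
The other $r$ elements map to the classes of $f'(1)(s_1-1)$ and $s_i-s_{i+1}$, which form a basis of $\fa/\fa^2$.
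\end{proof}

\begin{proof}[Proof of theorem \ref{general}(ii)]
If $W$ is cyclic, the algebra is $D$, which is flat. The groups $G_4$ and $G_8$ are covered by theorem \ref{main}. So let $k\le3$. We prove flatness at each prime $\fp\subset S_k$ not containing all the $a_j$, by induction on its height.

If $a_k\notin\fp$, we use theorem \ref{general}(i). If $a_0\notin\fp$, we first apply $b\mapsto b^{-1}$. If only one coefficient lies outside $\fp$, we use lemma \ref{crit}(iii). There remains the case where $k=3$, $a_0,a_3\in\fp$ and $a_1,a_2\notin\fp$, with $B$ as in lemma \ref{hopf}.

Let $(A,\fm)$ be the completion of $(S_3)_\fp$. By Hensel's lemma, after rescaling the generators and multiplying by a unit, we have
$$f=(X-1)(X-u)(1-vX),\qquad u,v\in\fm\setminus\{0\}.$$
Let $H=AB/(f(s_1))$. By the monic case and its reverse, $H[u^{-1}]$ and $H[v^{-1}]$ are flat over $A$, and $H/vH$ is flat over $A/vA$. By lemma \ref{crit}(ii) it suffices to show that the ideal $T$ of elements killed by a power of $v$ is zero.

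We have $T\subset I$, and $T[u^{-1}]=T[v^{-1}]=0$. Since $D=A\times A[u^{-1}]\times A[v^{-1}]$, each $s_i$ acts trivially on $T$ on both sides. That is, $IT=TI=0$. Set $\bar H=H/T$ and $\bar I=I/T$. Lemma \ref{hopf} gives $I=I^2$, so $T\otimes_HI=I\otimes_HT=0$. Therefore $\bar I\otimes_{\bar H}\bar I=I\otimes_HI=I$, and
$$\Tor_2^{\bar H}(A,A)=\ker(\bar I\otimes_{\bar H}\bar I\to\bar I)\cong T.$$

Let $L$ be the ideal of $\bar H$ generated by the image of the factor $A[v^{-1}]$ of $D$. It is $v$-divisible and has no $v$-torsion, so $v$ acts bijectively on $L$. The algebra $\bar H/L$ is a quotient of $AB/((s_1-1)(s_1-u))$. By proposition \ref{split}, specialized at the roots $1,u,0$, the character $\epsilon$ is the projection of this last algebra onto a direct factor. As $\epsilon$ factors through $\bar H/L$, the ring $A$ is also a direct factor of $\bar H/L$. Hence $T$ is a direct summand of
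$$\Tor_2^{\bar H}(\bar H/L,\bar H/L)=\ker(L\otimes_{\bar H}L\to L),$$
on which $v$ acts bijectively. Thus $T=0$.
\end{proof}

\begin{rem}
\begin{enumerate}
\item For $k=4,5$ one cannot recover a free module of finite rank by keeping only positive braids and discarding the torsion. On a 4-dimensional irreducible representation with eigenvalues $u_1,\dots,u_4$, the element $z$ acts by $\pm(u_1u_2u_3u_4)^{3/2}$ (see \cite[\S5]{Ch}). The positive braid $s_2s_1^2s_2=zs_1^{-2}$ thus has the eigenvalue $\pm u_1^{-1/2}(u_2u_3u_4)^{3/2}$, which is not integral over the polynomial ring. So no $\ZZ[a_0,\dots,a_{k-1}]$-subalgebra of $H_k$ containing $s_1$ and $s_2$ is a finitely generated module.
\item For groups with several orbits of reflecting hyperplanes we have treated the monic relations only. We have not determined the full flat locus in that case, nor for $B_n$ with $n\ge4$ when Coxeter's quotient is infinite.
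\end{enumerate}
\end{rem}

\end{document}
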